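\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ft}{\widehat}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\Res}{\operatorname*{Res}}
\allowdisplaybreaks

\begin{document}

\title{Packings with forbidden distances in dimension 48:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon\c{c}alves and Vedana proved that a packing of $\R^{48}$ by spheres of
diameter $1$, with no distance between centers in $(\sqrt{4/3},\sqrt{5/3})$,
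has center density at most $(3/2)^{24}$, and that the periodic packings
attaining this bound come from extremal even unimodular lattices. They verify
the signs of their auxiliary function by computer. We give a proof of the whole
theorem that uses no computer. The modular forms involved have Mellin transforms
that are products of gamma functions and polynomials of degree at most three.
The sign conditions then follow from Euler's beta integral, the inequality of
arithmetic and geometric means, and the positivity of one polynomial of degree
five on $(0,1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of $\R^d$ can be filled with congruent balls that do not overlap?
Viazovska \cite{Vi} answered this question for $d=8$, and Cohn, Kumar, Miller,
Radchenko and Viazovska \cite{CKMRV} for $d=24$, by building from modular forms
a function that makes the linear programming bound of Cohn and Elkies \cite{CE}
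sharp. For $d=48$ the best known packings come from extremal even unimodular
lattices. Gon\c{c}alves and Vedana \cite{GV} discovered that the same method
proves these lattices optimal once a single interval of distances is forbidden.

\subsection{Motivation}
The hard part of \cite{GV} is to determine the signs of the auxiliary function
$H$ and of its Fourier transform. Each of them is $\sin^2(\pi|x|^2/2)$ times a
Laplace transform, and two problems arise.
\begin{itemize}
\item Where the Laplace integral converges, one must compare a modular form with
a quasimodular form along the whole imaginary axis.
\item The sign of $\ft H$ is also needed for $0<|x|^2<4$, and that of $H$ for
$6<|x|^2<8$. There the integrals diverge and must be analytically continued.
\end{itemize}
In \cite{GV} two forms of weights $38$ and $40$ are found by computer linear
algebra. They are expanded to order $130$, the tails are estimated, and the
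resulting polynomial inequalities are checked by machine with Sturm's algorithm.
We know of no other proof.

Here both problems are solved by Mellin transforms, taken with respect to two
modular functions $\zeta$ and $X$ of level two. In the variable $\zeta$, the
difference of the two forms turns out to be a convolution of four nonnegative
functions, so the first problem requires no estimate at all. In the variable
$X$, the transforms of both forms are explicit. We bound the Laplace kernel from
below by two Mellin kernels, with an error small enough to be integrable, and
this solves the second problem.

In dimension $8$, computer-free proofs of the corresponding inequalities were
given by Romik \cite{Ro}, using special values at $z=i$, and in dimensions $8$
and $24$ by Lee \cite{Le1}, using monotonicity of quotients. Lee's treatment of
the divergent range in dimension $24$ also replaces an exponential by a modular
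expression. Feigenbaum, Grabner and Hardin \cite{FGH} described Fourier
eigenfunctions of Viazovska's type by modular differential equations, and Lee
\cite{Le2} proved the positivity of their forms with the help of hypergeometric
identities of Nakaya. The differential equation we start from is a case of the
Kaneko--Zagier equation, whose hypergeometric and quasimodular solutions were
studied by Kaneko and Koike \cite{KK}.

\subsection{Main results}
A packing by spheres of radius $R$ \emph{avoids} a set $A$ if
$|x-x'|/(2R)\notin A$ for all centers $x,x'$. Its \emph{center density} is
$R^{48}$ times the upper limit, as $t\to\infty$, of the number of centers per
unit volume in $[-t,t]^{48}$. It is \emph{periodic} if its centers form finitely
many cosets of a lattice. An even unimodular lattice in $\R^{48}$ has minimal
squared length at most $6$, and is called \emph{extremal} if this length is $6$.
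Such lattices exist, for example $P_{48p}$ and $P_{48q}$. For these two facts
see \cite[pp.~194--195]{CS}.

\begin{theorem}[Gon\c{c}alves and Vedana {\cite[Theorem 1]{GV}}]\label{thm:main}
A sphere packing in $\R^{48}$ that avoids $(\sqrt{4/3},\sqrt{5/3})$ has center
density at most $(3/2)^{24}$. Every extremal even unimodular lattice attains
this bound. If a periodic packing that avoids the interval attains it, then its
set of centers, scaled by $\sqrt6/(2R)$, is a translate of an extremal even
unimodular lattice.
\end{theorem}

As in \cite{GV}, this follows from the existence of an auxiliary function. Write
$\ft H(\xi)=\int H(x)e^{-2\pi i x\cdot\xi}\,dx$ and
\[
D=[6,8]\cup[10,\infty).
\]

\begin{theorem}\label{thm:H}
There is a radial Schwartz function $H:\R^{48}\to\R$ such that
$H(0)=\ft H(0)>0$, $\ft H\ge0$ everywhere, and $H(x)<0$ whenever
$|x|^2\in D\setminus2\Z$.
\end{theorem}

Both statements are due to \cite{GV}. What is new here is the proof of the sign
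conditions, namely Lemmas \ref{lem:barnes}--\ref{lem:kernel} and Section
\ref{sec:H}. The other steps are known, and we include their short proofs, so
that no result of \cite{GV} is assumed. We do not treat the results of that
paper in other dimensions.

\section{Generalities}

Call $\CC\subset\R^{48}$ \emph{admissible} if $|x-x'|^2\in D$ for all distinct
$x,x'\in\CC$. The first lemma is the argument of Cohn and Elkies \cite{CE}, in
the setting of \cite{GV}.

\begin{lemma}\label{lem:LP}
Let $H$ be as in Theorem \ref{thm:H} and let $\CC$ be admissible. If $\CC$
consists of $n$ cosets of a lattice $\Lambda$, then $n\le\covol\Lambda$, and
equality forces $|x-x'|^2\in2\Z$ for all $x,x'\in\CC$. In general, $\CC$ has at
most $(t+4)^{48}$ points in $[-t/2,t/2]^{48}$.
\end{lemma}

\begin{proof}
By continuity, $H(x)\le0$ for $|x|^2\in D$. If $x_1,\dots,x_n$ represent the
cosets, Poisson summation gives
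\[
nH(0)\ge\sum_{j,k}\sum_{x\in\Lambda}H(x+x_j-x_k)
=\frac1{\covol\Lambda}\sum_{\xi\in\Lambda^*}\ft H(\xi)
\Big|\sum_je^{2\pi ix_j\cdot\xi}\Big|^2\ge\frac{n^2\ft H(0)}{\covol\Lambda}.
\]
So $n\le\covol\Lambda$. In case of equality $H$ vanishes at every nonzero
difference, and the squared lengths of these are therefore even. For the last
claim, repeat the points in the cube with period lattice $(t+4)\Z^{48}$. The new
distances are at least $4$, so the result is admissible.
\end{proof}

The second lemma is a form of Wallis's inequality; see \cite{Wa}.

\begin{lemma}\label{lem:wallis}
For $\sigma>0$ we have
$\Gamma(\sigma)\Gamma(\sigma+2)\ge\frac94\,\Gamma(\sigma+\frac12)^2$.
\end{lemma}

\begin{proof}
Let $h(\sigma)=\Gamma(\sigma+1)^2/\big((\sigma+\frac14)\Gamma(\sigma+\frac12)^2\big)$.
Since $(\sigma+\frac54)(\sigma+\frac12)^2=(\sigma+\frac14)(\sigma+1)^2+\frac1{16}$,
we have $h(\sigma)>h(\sigma+1)$. As $h\to1$ at infinity, $h>1$. Hence
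$\Gamma(\sigma)\Gamma(\sigma+2)/\Gamma(\sigma+\frac12)^2
>(\sigma+1)(\sigma+\frac14)/\sigma\ge\frac94$.
\end{proof}

\section{Constructions via modular forms}

For $z$ in the upper half-plane $\HH$, let $r=e^{\pi iz}$ and $q=r^2$. A prime
denotes $r\frac{d}{dr}=\frac1{\pi i}\frac d{dz}$. We write
$(\phi|_k\gamma)(z)=(cz+d)^{-k}\phi(\frac{az+b}{cz+d})$ for
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$,
and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that
$S^2=(ST)^3=-I$. Let $E_2,E_4$ be the normalized Eisenstein series,
$\Delta=q\prod_{n\ge1}(1-q^n)^{24}$, and
\[
U=\Big(\sum_{n\in\Z}r^{n^2}\Big)^4,\qquad
V=\Big(\sum_{n\in\Z}r^{(n+1/2)^2}\Big)^4,\qquad
W=\Big(\sum_{n\in\Z}(-1)^nr^{n^2}\Big)^4,\qquad \la=\frac VU.
\]
We use the following classical facts \cite{BB,Za}. The functions $U,V,W$ have no
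zeros in $\HH$, are positive on the imaginary axis, and satisfy
\begin{gather*}
U=V+W,\qquad (U,V,W)|_2T=(W,-V,U),\qquad (U,V,W)|_2S=(-U,-W,-V),\\
E_4=W^2+UV,\qquad 256\Delta=(UVW)^2,\qquad \Delta'=2E_2\Delta,\qquad \la'=\la W.
\end{gather*}
As $t$ runs through $(0,\infty)$, $\la(it)$ decreases from $1$ to $0$, and there
$\sqrt U={}_2F_1(\frac12,\frac12;1;\la)$. Our two Mellin variables are
\[
\zeta=\frac{4UV}{W^2}=\frac{4\la}{(1-\la)^2}=64r+O(r^2),\qquad
X=\frac{V^2}{4UW}=\frac{\la^2}{4(1-\la)}=64q\prod_{n\ge1}(1+q^n)^{24}.
\]
They are related by $\zeta(-1/z)=1/X(z)$. In inequalities, and in integrals with
respect to $t$, all functions are evaluated at $z=it$ with $t>0$.

We first recall Viazovska's transform \cite{Vi}; see also \cite[Section 2]{FGH}.

\begin{proposition}\label{prop:V}
Let $\ep=\pm1$ and let $\phi$ be holomorphic on $\HH$. Suppose that, in weight
$-22$,
\begin{equation}\label{eq:fe}
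\phi|ST=\ep\,\phi|S,\qquad \phi|T+\phi|T^{-1}-2\phi=2\ep\,\phi|S,
\end{equation}
and that $\phi=O(r^{-10})$ and $\phi|S=O(r)$ as $\Im z\to\infty$ with
$|\Re z|\le1$. Then
\[
\V\phi(w)=\sin^2(\pi w/2)\int_0^\infty\phi(it)e^{-\pi wt}\,dt\qquad(\Re w>10)
\]
extends holomorphically to $\Re w>-1$, and $x\mapsto\V\phi(|x|^2)$ is a Schwartz
function on $\R^{48}$ with Fourier eigenvalue $\ep$.
\end{proposition}

\begin{proof}
Put $e_z=e^{\pi izw}$. Expanding the sine, moving the contours and using
\eqref{eq:fe}, we get
\[
-4i\,\V\phi=\int_{-1}^i(\phi|T)e_z\,dz+\int_1^i(\phi|T^{-1})e_z\,dz
-2\int_0^i\phi\,e_z\,dz+2\ep\int_i^{i\infty}(\phi|S)e_z\,dz,
\]
where the paths are hyperbolic geodesics. The coefficient of $e_z$ is $O(r)$ at
$i\infty$ and $O(e^{-1/\Im z})$ at the real endpoints. This gives the
continuation. For $w=|x|^2$, each Schwartz seminorm of $e_z$ is bounded by a
polynomial in $|z|$ and $1/\Im z$, so the integrals converge in the Schwartz
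space. Since $\ft{e_z}=z^{-24}e_{-1/z}$, the Fourier transform applies $S$ to
each path and to each coefficient. It therefore exchanges the last two terms and
multiplies them by $\ep$. It does the same to the first two, because
$\phi|T^{-1}S=\phi|STST=\ep\,\phi|T$.
\end{proof}

Everything else is built from the equation
\begin{equation}\label{eq:ode}
\phi''=9E_4\phi .
\end{equation}
Its solution space is stable under the action of weight $-1$, since
$(\phi|_{-1}\gamma)''=\phi''|_3\gamma$. The point $r=0$ is a regular singularity
with exponents $\pm3$. Let $y=r^3(1+135q+\cdots)$ be the power series solution,
whose coefficients are positive because those of $E_4$ are.\footnote{The function
$\Delta^{3/2}y$ is the extremal quasimodular form of weight $18$ and depth $1$ of
Kaneko and Koike; see \cite[Example 4.9]{LY}. We shall not need this.} Put
\[
\tilde y=y|_{-1}S,\qquad
Q(\phi)=15181\,E_4\phi^2+11\,(6\phi'+E_2\phi)^2,\qquad G=-Q(\tilde y).
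\]
Here $6\phi'+E_2\phi$ is a multiple of the Serre derivative in weight $-1$, so
$Q(\phi|_{-1}\gamma)=Q(\phi)|_2\gamma$. The ratio $15181:11$ is chosen to produce
the factor $s-1$ in Lemma \ref{lem:barnes}.

\begin{lemma}[The $+1$ construction]\label{lem:G}
The function $G$ is positive on the imaginary axis and satisfies \eqref{eq:fe} in
weight $2$ with $\ep=1$. Moreover $G|_2S=O(q^3)$, and
$G=q^{-3}G_0+zG_1+z^2q^3G_2$, where the $G_j$ are power series in $q$.
\end{lemma}

\begin{proof}
The function $G|_2S=-Q(y)$ is $q^3$ times a power series in $q$, and
\begin{equation}\label{eq:GS}
G(it)=t^{-2}Q(y)(i/t)>0.
\end{equation}
As $t$ decreases to $0$, $y(it)$ increases while $\tilde y(it)=it\,y(i/t)\to0$,
so $y$ and $\tilde y$ are independent. Their Wronskian is constant and $y|T=-y$,
hence $\tilde y|T=cy-\tilde y$ for some $c$. Thus $ST$ acts by
\[
\tilde y\mapsto y\mapsto cy-\tilde y\mapsto(c^2-1)y-c\tilde y.
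\]
Since $(ST)^3$ acts as $-1$, we get $c=1$, and so
$\tilde y|T^{\pm1}=\pm y-\tilde y$. The second equation in \eqref{eq:fe} is now
the parallelogram law for the quadratic map $Q$. Finally, $\tilde y+zy$ changes
sign under $T$, so by Frobenius's method it is $r^{-3}$ times a power series in
$q$. This gives the expansion of $G$.
\end{proof}

For the functions $\mu$ that occur below, set
\[
I[\mu](\zeta)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\mu(s)\zeta^{-s}\,ds
\qquad(\zeta>0),
\]
where the path is indented to keep the poles in $\Z$ on its left and those in
$\frac12+\Z$ on its right. There will be no other poles. By Stirling's formula
each $\mu$ decays exponentially in vertical strips, so paths can be shifted
freely. Let
\[
p(s)=58s^2+163s+210,\qquad
M(s)=(s-1)\,p(s)\,
\frac{\Gamma(s-6)\Gamma(s)\Gamma(s+6)\Gamma(\frac52-s)}
{\Gamma(s+\frac32)\Gamma(s+\frac92)}.
\]

\begin{lemma}[Barnes integrals]\label{lem:barnes}
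There are constants $C_1>0$ and $C_2\ne0$ such that, on the imaginary axis,
\[
G/W=C_1\,I[M](\zeta),\qquad Q(y)/W=C_2\,I[M\tan^2\pi s](\zeta).
\]
\end{lemma}

\begin{proof}
Let $\vt=\zeta\frac d{d\zeta}$ and $\delta=\la\frac d{d\la}=\sqrt{1+\zeta}\,\vt$.
Then $\phi'=W\delta\phi$ and $\delta^2=(1+\zeta)\vt^2+\frac12\zeta\vt$. The
hypergeometric equation for $\sqrt U=\sqrt{W/(1-\la)}$ reads
$\delta^2\sqrt W=-\frac\zeta{16}\sqrt W$. So for $v=\sqrt W\phi$ we have
$\phi''=W^{3/2}(\delta^2+\frac\zeta{16})v$. Since $E_4=W^2(1+\frac\zeta4)$,
equation \eqref{eq:ode} becomes
\[
\delta^2v=\nu v,\qquad \nu=9+\tfrac{35}{16}\zeta.
\]
Let $Z=v^2=W\phi^2$. Then $2(\delta v)^2=(\delta^2-2\nu)Z$, and applying $\vt$
gives $2\nu\vt Z=\vt(\delta^2-2\nu)Z$. That is,
\begin{equation}\label{eq:hyp}
\big(A(\vt)+\zeta B(\vt)\big)Z=0,\qquad A(\vt)=\vt(\vt^2-36),\quad
B(\vt)=(\vt-\tfrac52)(\vt+\tfrac12)(\vt+\tfrac72).
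\end{equation}
Next, $\Delta^{1/12}$ is a constant times $\sqrt W\zeta^{1/6}$, so
$6\phi'+E_2\phi=6\Delta^{-1/12}(\Delta^{1/12}\phi)'=\sqrt{W(1+\zeta)}\,(6\vt+1)v$.
Its square, divided by $W$, is $18(\delta^2-2\nu)Z+(1+\zeta)(6\vt+1)Z$. Hence
\begin{equation}\label{eq:Q}
\frac{Q(\phi)}{3W}=\big(a(\vt)+\zeta b(\vt)\big)Z,\qquad
a(\vt)=66\vt^2+22\vt+3876,\quad b(\vt)=66\vt^2+55\vt+980.
\end{equation}

Now $\vt I[\mu]=I[-s\mu]$ and $\zeta I[\mu]=I[\mu(s+1)]$. The function
\[
m(s)=\frac{\Gamma(s-6)\Gamma(s)\Gamma(s+6)\Gamma(\frac72-s)}
{\Gamma(s+\frac12)\Gamma(s+\frac72)}
\]
satisfies $A(-s)m(s)+B(-s-1)m(s+1)=0$, and so does $m(s)\tan^2\pi s$. Thus
$I[m]$ and $I[m\tan^2\pi s]$ solve \eqref{eq:hyp}. Shifting the path to the
right, respectively left, shows that the first has exact order $\zeta^{-7/2}$ at
$\infty$ and the second has exact order $\zeta^6$ at $0$. Each of these
properties determines a solution up to a factor, because the leading powers
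allowed by \eqref{eq:hyp} are $\zeta^{5/2},\zeta^{-1/2},\zeta^{-7/2}$ at $\infty$
and $\zeta^{-6},1,\zeta^6$ at $0$. On the other hand $Wy^2\sim(\zeta/64)^6$ as
$t\to\infty$, while as $t\to0$ we have $\zeta\sim e^{2\pi/t}/64$ and
$(W\tilde y^2)(it)=-(Vy^2)(i/t)\sim-16e^{-7\pi/t}$. So $W\tilde y^2$ and $Wy^2$
are nonzero multiples of $I[m]$ and $I[m\tan^2\pi s]$.

It remains to apply \eqref{eq:Q}. The polynomial identity
\[
a(-s)B(-s-1)-b(-s-1)A(-s)=-\tfrac{323}4(s-1)p(s)
\]
gives $a(-s)m(s)+b(-s-1)m(s+1)=-\frac{323}4M(s)$, and both formulas follow. As
$\zeta\to0$ we have $I[M]\sim\zeta^{-6}\Res_{s=6}M$. This residue has the sign of
$\Gamma(-\frac72)>0$, and $G>0$, so $C_1>0$.
\end{proof}

We define the second form by keeping the negative powers of $\zeta$ in $G/W$:
\[
F=W\sum_{k=2}^6c_k\zeta^{-k},\qquad c_k=C_1\Res_{s=k}M(s).
\]
It is holomorphic on $\HH$, and $F|_2S=-V\sum_{k=2}^6c_kX^k=O(r^5)$. There is no
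term with $k=1$, because of the factor $s-1$ in $M$.

\begin{lemma}[The $-1$ construction]\label{lem:F}
On the imaginary axis $F>G$, and $F-G=O(r^{-\eta})$ as $t\to\infty$ for every
$\eta>0$. Moreover $F-F|_2T=F|_2S$, and $F$ satisfies \eqref{eq:fe} in weight $2$
with $\ep=-1$.
\end{lemma}

\begin{proof}
Moving the path in $I[M]$ across the simple poles $2,\dots,6$ gives
\begin{equation}\label{eq:FG}
\frac{F-G}W=\frac{C_1}{2\pi i}\int_{\Re s=\eta}\big(-M(s)\big)\zeta^{-s}\,ds
\qquad(0<\eta<2),
\end{equation}
which proves the growth bound. Now
\[
-M(s)=\frac{58\Gamma(s+2)+105\Gamma(s+1)+210\Gamma(s)}{\Gamma(s+\frac92)}
\cdot\frac{\Gamma(s)}{\Gamma(s+\frac32)}
\cdot\frac{\Gamma(2-s)}{\Gamma(7-s)}
\cdot\Gamma(s+6)\Gamma(\tfrac52-s).
\]
By Euler's beta integral, each of these four factors has the form
$\int_0^\infty h(x)x^{s-1}dx$ for $0<\Re s<2$, with $h\ge0$. For the first two,
$h$ is a positive combination of functions $x^j(1-x)^{\beta-1}\mathbf 1_{x<1}$
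with $\beta>0$. For the last two it is a positive multiple of
$x^{-6}(x-1)^4\mathbf 1_{x>1}$ and of $x^6(1+x)^{-17/2}$. By Mellin inversion,
\eqref{eq:FG} is $C_1$ times the multiplicative convolution of the four
functions, which is continuous and positive. So $F>G$.

The function $F$ is a Laurent series in $r$. By Lemma \ref{lem:G}, $G(it)$ is a
polynomial in $1/q$ plus $O(t)$, so the growth bound shows that $F$ contains no
negative odd power of $r$. Hence $\Phi=F-F|T-F|S$ vanishes at $i\infty$. The
transformation laws of $U,V,W$ give $F|T^2=F$, $F|ST=-F|S$ and $F|TS=-F|T$,
whence $\Phi|T=\Phi|S=-\Phi$. So $\Phi^2$ is a cusp form of weight $4$ for
$\mathrm{SL}_2(\Z)$, and $\Phi=0$. These identities imply \eqref{eq:fe}.
\end{proof}

We turn to the variable $X$. For $\phi=F,G$ let
\[
\M_\phi(u)=\int_0^\infty\phi\,X^u\sqrt{1+X}\,dt .
\]
This converges for $3<\Re u<\frac92$, because $0<G<F=O(q^{-3})$ as $t\to\infty$,
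while $F=O(t^{-2}e^{-5\pi/t})$ and $X\sim e^{\pi/t}/64$ as $t\to0$.

\begin{lemma}[Closed forms]\label{lem:mellin}
There is $C>0$ such that $\M_F=C\,\Omega P$ and $\M_G=C\,\Omega N$, where
\begin{gather*}
\Omega(u)=\frac{\Gamma(u-3)\Gamma(u+\frac52)\Gamma(\frac92-u)}{\Gamma(u+\frac{15}2)},
\qquad P(u)=76u^3-276u^2-19u+1689,\\
N(u)=\frac{105\pi}{512}\,(9-2u)(58u^2-105u+143)\,
\frac{\Gamma(u)\Gamma(u+3)}{\Gamma(u+\frac32)^2}.
\end{gather*}
\end{lemma}

\begin{proof}
Since $X'/X=U+W=V\sqrt{1+1/X}$, we have
$\pi\M_G(u)=\int_0^\infty(G/V)X^{u+1/2}\,dX/X$. By \eqref{eq:GS}, the identity
$V(it)=t^{-2}W(i/t)$ and Lemma \ref{lem:barnes},
\[
G/V=C_2\,I[M\tan^2\pi s](1/X).
\]
Here the path can be any vertical line in $-6<\Re s<-\frac72$. So $\pi\M_G(u)$ is
the value of $C_2M(s)\tan^2\pi s$ at $s=-u-\frac12$. By the reflection formula,
this is a constant times
\[
(u+\tfrac32)\,p(-u-\tfrac12)\,
\frac{\Gamma(u-3)\Gamma(u)\Gamma(u+3)\Gamma(\frac{11}2-u)}
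{\Gamma(u+\frac32)\Gamma(u+\frac{15}2)}.
\]
As $p(-u-\frac12)=58u^2-105u+143$, we get $\M_G=C\,\Omega N$. Taking $u=4$ shows
that $C>0$.

For $F$ we use $\pi W\,dt=-d\la/\la$ and $\sqrt{1+X}=(2-\la)/(2\sqrt{1-\la})$.
Two beta integrals give
\[
\int_0^\infty W\zeta^{-k}X^u\sqrt{1+X}\,dt
=\frac{3k+1}{2\pi\,4^{k+u}}\,
\frac{\Gamma(2u-k)\Gamma(2k+\frac12-u)}{\Gamma(u+k+\frac32)}.
\]
By the duplication formula, $4^{-u}\Gamma(2u-6)$ is a constant times
$\Gamma(u-3)\Gamma(u-\frac52)$. Writing $(x)_n=x(x+1)\cdots(x+n-1)$, we find
constants $d_k$ such that
\[
P_1(u):=\frac{\M_F(u)}{C\,\Omega(u)}
=\frac1{(u-\frac52)_5}\sum_{k=2}^6d_k\,(2u-6)_{6-k}\,
(\tfrac92-u)_{2k-4}\,(u+k+\tfrac32)_{6-k}.
\]
The sum is a polynomial of degree at most $8$. We identify $P_1$ without
computing the $d_k$.

In $\Re u<\frac92$, the poles of $\M_F$ come from integrating the expansion at
$t=\infty$ term by term. Since $X^u\sqrt{1+X}$ is $q^u$ times a power series in
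$q$, a term $r^j$ of $F$ can only produce poles in $-\frac j2-\Z_{\ge0}$. The odd
part of $F$ is $\frac12F|_2S=O(r^5)$, so $\M_F$ is regular at the five zeros
$-\frac32,\dots,\frac52$ of $(u-\frac52)_5$. As $\Omega$ does not vanish there,
$P_1$ is a polynomial of degree at most $3$.

By Lemma \ref{lem:F}, $\M_F-\M_G$ is holomorphic in $0<\Re u<\frac92$, whereas
$\Omega$ has poles at $1,2,3$. So $P_1=N$ at these points:
\[
P_1(1)=1470,\qquad P_1(2)=1155,\qquad P_1(3)=1200.
\]
At $u=3$ and at $u=-\frac{13}2$ only the term $k=6$ survives, so
\[
P_1(-\tfrac{13}2)=\frac{(11)_8}{(-9)_5}\cdot\frac{(\frac12)_5}{(\frac32)_8}\,P_1(3)
=-\frac{128}5\cdot1200=-30720.
\]
The cubic $P$ takes the same four values, hence $P_1=P$.
\end{proof}

The last lemma compares the Laplace kernel with the Mellin kernel. Define $K_u$
and $\kappa$ by
\[
64^u\Delta^{-2}q^{u+2}=K_u\,X^u\sqrt{1+X},\qquad \kappa=\kappa(u)=\frac{2-3u}8.
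\]

\begin{lemma}[Kernel bounds]\label{lem:kernel}
As $t\to\infty$ we have $K_u=1+\kappa X+O(q^2)$, locally uniformly in
$u\in\mathbb C$. For all $t>0$,
\[
K_u\ge1+\kappa X\quad\text{if } u\le-1 \text{ or } 1\le u\le2,
\qquad\qquad K_u\ge1\quad\text{if } u\le0 .
\]
\end{lemma}

\begin{proof}
Let $E=X/(64q)=\prod(1+q^n)^{24}$. Then
$K_u=E^{-u}(1+X)^{-1/2}\prod(1-q^n)^{-48}$, which gives the expansion and the
bound $K_u\ge E^{2-u}(1+X)^{-1/2}$. From $\prod(1+q^n)\ge(1-q)^{-1}\ge e^q$ we
get $E-E^{-1}\ge2\sinh24q\ge48q$, that is, $E^2\ge1+\frac34X$. Hence
\[
K_u^2\ge\frac{(1+\frac34X)^{2-u}}{1+X}\qquad(u\le2).
\]
If $u\le-1$, then $1+\frac34X$ is the arithmetic mean of $1+X$, $1+\kappa X$ and
$1$ with weights $1$, $2$ and $-1-u$. So the numerator is at least
$(1+X)(1+\kappa X)^2$, as required. In the other cases we use
$1+\frac34X\ge(1+X)^{3/4}$, which gives $K_u\ge(1+X)^\kappa$. This is at least
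$1$ if $\kappa\ge0$, and at least $1+\kappa X$ if $\kappa\le0$.
\end{proof}

\begin{remark}
Evaluating the residues $c_k$ shows that $\Delta^3F$ is a multiple of
\[
W^{11}\big(29393(UV)^4+131461(UV)^3W^2+115634(UV)^2W^4+36480\,UVW^6+3840W^8\big).
\]
On substituting $U=V+W$ one recovers, up to a factor, the coefficients of the
form of weight $38$ found by computer in \cite{GV}. This is only a check and is
not used in the proof.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

We take Theorem \ref{thm:H} for granted and scale the packing so that
$2R=\sqrt6$. It then avoids $(\sqrt{4/3},\sqrt{5/3})$ exactly when its set of
centers $\CC$ is admissible. By Lemma \ref{lem:LP} there is asymptotically at
most one center per unit volume, so the center density is at most
$R^{48}=(3/2)^{24}$. An extremal even unimodular lattice is admissible and has
covolume $1$, so it attains the bound.

For uniqueness we argue as in \cite[Section 8]{CE}. Let $\CC$ consist of
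$n=\covol\Lambda$ cosets of $\Lambda$, translated so that $0\in\CC$. By Lemma
\ref{lem:LP}, all squared distances in $\CC$ are even, so all inner products are
integers. Thus $\CC$ generates an even integral lattice $L\supset\Lambda$. Its
Gram determinant is a positive integer, so $\covol L\ge1$ and
\[
n\le[L:\Lambda]=\frac{\covol\Lambda}{\covol L}\le n.
\]
Therefore $\CC=L$ and $L$ is unimodular. Its minimal squared length is at least
$6$, so it is extremal.\qed

\section{Proof of Theorem \ref{thm:H}}\label{sec:H}

\noindent\textbf{Step 1. The function.}
By Lemmas \ref{lem:G} and \ref{lem:F}, Proposition \ref{prop:V} applies to
$f=F/\Delta^2$ with $\ep=-1$ and to $g=G/\Delta^2$ with $\ep=1$. Define
\[
H(x)=-\V f(|x|^2)-\V g(|x|^2),\qquad\text{so that}\qquad
\ft H(x)=\V f(|x|^2)-\V g(|x|^2).
\]
These are real radial Schwartz functions. Write $|x|^2=2u+4$. Then
\[
H(x)=-\sin^2(\pi u)\,L_+(u),\qquad \ft H(x)=\sin^2(\pi u)\,L_-(u),
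\]
where $L_\pm$ is the meromorphic continuation of
\[
L_\pm(u)=\int_0^\infty(F\pm G)\,\Delta^{-2}q^{u+2}\,dt.
\]
We have $F>G>0$. The integral $L_+$ converges for $u>3$, and $L_-$ converges for
$u>0$ by Lemma \ref{lem:F}. So they are positive in these ranges. We show below
that
\begin{equation}\label{eq:goal}
L_+>0\ \text{ on }(1,2),\qquad L_->0\ \text{ on }(-2,-1)\cup(-1,0).
\end{equation}
This gives $H(x)<0$ for $|x|^2\in D\setminus2\Z$ and, by continuity, $\ft H\ge0$.
It follows that $H(0)=\int\ft H>0$. Since $f$ is a Laurent series in $r$, its
Laplace transform has only simple poles, so $\V f(0)=0$ and $H(0)=\ft H(0)$. Thus
\eqref{eq:goal} implies the theorem.

\medskip
\noindent\textbf{Step 2. Reduction to gamma functions.}
Let $\M_\pm=C\,\Omega\,(P\pm N)$. For $3<\Re u<\frac72$, Lemma \ref{lem:mellin}
gives
\begin{equation}\label{eq:split}
64^uL_\pm(u)=\M_\pm(u)+\kappa\,\M_\pm(u+1)
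+\int_0^\infty(F\pm G)(K_u-1-\kappa X)\,X^u\sqrt{1+X}\,dt.
\end{equation}
As $K_u-1-\kappa X=O(q^2)$, the last integral converges and is holomorphic in
$1<\Re u<\frac72$ for the sign $+$, and in $-2<\Re u<\frac72$ for the sign $-$.
So \eqref{eq:split} holds in these strips. In the same way,
\begin{equation}\label{eq:split1}
64^uL_-(u)=\M_-(u)+\int_0^\infty(F-G)(K_u-1)\,X^u\sqrt{1+X}\,dt
\qquad(-1<\Re u<\tfrac72).
\end{equation}
By Lemma \ref{lem:kernel}, the integral in \eqref{eq:split} is nonnegative for
$u\in(1,2)$ and for $u\in(-2,-1)$, and that in \eqref{eq:split1} for
$u\in(-1,0)$. We may therefore discard them.

Note that $P>0$ on $[-1,3]$, since $276u^2-76u^3<540$ there. On
$(-2,3)\setminus\Z$, the function $\Omega$ has the sign of $\Gamma(u-3)$, and $N$
has the sign of $\Gamma(u)$ apart from a zero at $-\frac32$.

\medskip
\noindent\textbf{Step 3. The intervals $(1,2)$ and $(-1,0)$.}
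Let $1<u<2$. Then $\Omega(u)>0$, $\Omega(u+1)<0$ and $\kappa<0$, and $P+N>0$ on
$(1,3)$. So $\M_+(u)$ and $\kappa\,\M_+(u+1)$ are both positive, and $L_+(u)>0$.

Let $-1<u<0$. Then $\Omega(u)>0$ and $P(u)>0>N(u)$. So $\M_-(u)>0$, and
$L_-(u)>0$.

\medskip
\noindent\textbf{Step 4. The interval $(-2,-1)$.}
Write $u=-1-\tau$ with $0<\tau<1$. Here $\Omega(u)<0$ and $N(u)\ge0$, so
\eqref{eq:split} gives
\begin{equation}\label{eq:last}
\frac{64^uL_-(u)}{C\,|\Omega(u)|}\ge\rho\,\big(P(-\tau)-N(-\tau)\big)-P(-1-\tau),
\end{equation}
where $P(-1-\tau)=1356-761\tau-504\tau^2-76\tau^3$ and
\[
\rho=-\kappa\,\frac{\Omega(u+1)}{\Omega(u)}
=\frac{(5+3\tau)(4+\tau)(3-2\tau)}{4(9+2\tau)(13-2\tau)}
>\frac{60+11\tau-25\tau^2-6\tau^3}{500}>0.
\]
Lemma \ref{lem:wallis} with $\sigma=1-\tau$ gives
$-\Gamma(-\tau)\Gamma(3-\tau)/\Gamma(\frac32-\tau)^2\ge9/(4\tau)$. Since
$\frac{105\pi}{512}\cdot\frac94>\frac75$,
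\begin{align*}
P(-\tau)-N(-\tau)
&>1689+19\tau-276\tau^2-76\tau^3
+\frac75\Big(\frac{1287}\tau+1231+732\tau+116\tau^2\Big)\\
&>200\Big(\frac9\tau+17+4\tau\Big).
\end{align*}
Hence $5\tau$ times the right-hand side of \eqref{eq:last} exceeds
\begin{align*}
&2(60+11\tau-25\tau^2-6\tau^3)(9+17\tau+4\tau^2)-5\tau P(-1-\tau)\\
&\qquad=1080-4542\tau+4209\tau^2+1650\tau^3-24\tau^4-48\tau^5\\
&\qquad=120(45\tau^2-40\tau+9)+63\tau(5\tau-2)^2
+3\tau(2+23\tau+25\tau^2-8\tau^3-16\tau^4).
\end{align*}
The first term is positive because $40^2<4\cdot45\cdot9$, and the other two are
nonnegative on $(0,1)$. So $L_-(u)>0$. This proves \eqref{eq:goal}, and with it
Theorem \ref{thm:H}.\qed

\begin{thebibliography}{99}

\bibitem{BB} J. M. Borwein and P. B. Borwein, \emph{Pi and the AGM}, Wiley, 1987.

\bibitem{CE} H. Cohn and N. Elkies, \emph{New upper bounds on sphere packings I},
Ann. of Math. (2) \textbf{157} (2003), 689--714.

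\bibitem{CKMRV} H. Cohn, A. Kumar, S. D. Miller, D. Radchenko and M. Viazovska,
\emph{The sphere packing problem in dimension $24$}, Ann. of Math. (2)
\textbf{185} (2017), 1017--1033.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices
and Groups}, 3rd ed., Springer, 1999.

\bibitem{FGH} A. S. Feigenbaum, P. J. Grabner and D. P. Hardin,
\emph{Eigenfunctions of the Fourier transform with specified zeros},
arXiv:1907.08558.

\bibitem{GV} F. Gon\c{c}alves and G. Vedana, \emph{Sphere packings in Euclidean
space with forbidden distances}, arXiv:2308.03925.

\bibitem{KK} M. Kaneko and M. Koike, \emph{On modular forms arising from a
differential equation of hypergeometric type}, Ramanujan J. \textbf{7} (2003),
145--164.

\bibitem{Le1} S. Lee, \emph{Algebraic proof of modular form inequalities for
optimal sphere packings}, arXiv:2406.14659.

\bibitem{Le2} S. Lee, \emph{Positive quasimodular forms and the sign uncertainty
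principle}, arXiv:2608.15415.

\bibitem{LY} C.-S. Lin and Y. Yang, \emph{Quasimodular forms and modular
differential equations which are not apparent at cusps: I}, arXiv:2103.04890.

\bibitem{Ro} D. Romik, \emph{On Viazovska's modular form inequalities},
arXiv:2303.13427.

\bibitem{Vi} M. Viazovska, \emph{The sphere packing problem in dimension $8$},
Ann. of Math. (2) \textbf{185} (2017), 991--1015.

\bibitem{Wa} G. N. Watson, \emph{A note on gamma functions}, Edinburgh Math.
Notes \textbf{42} (1959), 7--9.

\bibitem{Za} D. Zagier, \emph{Elliptic modular forms and their applications}, in
\emph{The 1-2-3 of Modular Forms}, Springer, 2008, 1--103.

\end{thebibliography}

\end{document}
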